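\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Exotic Normal Bundles and Equivariant Smoothings]{Exotic Normal Bundles and Finiteness of Equivariant Smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

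\begin{abstract}
A closed manifold of dimension at least $5$ has finitely many smoothings. Schultz and Wang showed that this fails for actions of $G=\Z/p\Z$, for certain odd primes $p$, by altering the Chern classes of a trivial normal bundle of the fixed set. We treat arbitrary normal bundles, without stabilizing. The Chern classes which occur in $G$-smoothings are exactly the solutions of an explicit system of polynomial equations that lie in a certain union of congruence classes, one of which is the class of the given normal bundle. The congruences cannot be omitted: Wang's theorem becomes false if its triviality hypothesis is simply deleted. We then give, for every odd prime, a necessary and sufficient condition for a closed smooth $G$-manifold of dimension at least $6$, with no $4$-dimensional fixed component, to have finitely many isotopy classes of $G$-smoothings.
\end{abstract}
\maketitle
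\tableofcontents

\section{Introduction}
Kirby and Siebenmann \cite{KS} classify the smoothings of a smooth manifold $X$ of dimension at least $5$ by $[X,TOP/O]$. The homotopy groups of $TOP/O$ are finite, so this set is finite when $X$ is closed. We ask how much of this finiteness survives a group action. Throughout, $p$ is an odd prime, $G=\Z/p\Z$ has generator $g$, and $\zeta=e^{2\pi i/p}$. We use the terminology of \cite{WangChern}.

\begin{definition}
Let $X$ be a smooth $G$-manifold without boundary. A \emph{$G$-smoothing} of $X$ is a $G$-homeomorphism $\alpha:Y\to X$ from a smooth $G$-manifold. We call $\alpha_0$ and $\alpha_1$ \emph{isotopic} when $\alpha_1^{-1}\alpha_0$ is equivariantly isotopic to a diffeomorphism. The isotopy classes form the set $TOP/O_G(X)$, and the $G$-diffeomorphism types of the manifolds $Y$ form its quotient $\overline{TOP/O}_G(X)$. If $M$ is a component of $X^G$, the normal bundle of $\alpha^{-1}(M)$, carried to $M$ by $\alpha$, is an \emph{exotic normal bundle} of $(X,M)$.
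\end{definition}

For a component $M$ of $X^G$ we write $m$ for its dimension, $2d$ for its codimension, $\nu$ for its normal bundle and $V$ for the fiber of $\nu$. For $k\in(\Z/p\Z)^\times$, let $\nu_k$ be the $\zeta^k$-eigenbundle of $g$ in $\nu\otimes\C$ and let $d_k$ be its rank. Then $\nu_{-k}=\overline{\nu_k}$. If $I$ contains one element of each pair $\pm k$, then $\nu\cong\bigoplus_{k\in I}\nu_k$, with structure group $U_V=\prod_{k\in I}U(d_k)$.

Let $t$ be the order of $2$ in $(\Z/p\Z)^\times$. If $t$ is odd, then $-1$ is not a power of $2$, and we take $I$ to be a union of $r=(p-1)/2t$ cosets $O_1,\dots,O_r$ of $\langle2\rangle$. If $t$ is even, we put $r=0$.

\subsection{Trivial Normal Bundles}
The normal bundle enters the $G$-signature formula \cite{AS} through its \emph{Atiyah--Singer class}
\[
\mc M(\nu)=\prod_{k\in I}\prod_x\frac{\zeta^ke^x+1}{\zeta^ke^x-1}\in H^*(M;\Q(\zeta)),
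\]
where $x$ runs over the Chern roots of $\nu_k$. Ewing \cite{Ewing} found that over a sphere this class determines the rational Chern classes, with one exception: the first Chern classes, when $t$ is odd. Schultz \cite{Schultz} used the exception to construct infinitely many smoothings of certain linear spheres with fixed set $S^2$.

Wang extended this to other fixed sets. His main theorem \cite[Theorem 1.6]{WangChern} assumes that $\nu$ is \emph{trivial} and that infinitely many bundles with fiber $V$ share its Atiyah--Singer class. It concludes that infinitely many of them are exotic normal bundles and that $\overline{TOP/O}_G(X)$ is infinite. In \cite[Section 6]{WangChern} he also handles bundles with a large trivial summand, and explains why the general case is out of reach of his computations.

Since then, Wang has constructed smoothings from Whitehead torsion \cite{WangWh} and has computed the \emph{stable} smoothings of representation spheres rationally \cite{WangStable}, building on Madsen--Rothenberg \cite{MR1,MR2}. Kuhn--Quigley--Wang \cite{KQW} apply that computation to actions on exotic spheres. We address two unstable questions which these papers leave open.

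\begin{question}\label{q1}
What are the exotic normal bundles of $(X,M)$ when $\nu$ is arbitrary?
\end{question}

\begin{question}\label{q2}
For which closed $X$ is $TOP/O_G(X)$ finite?
\end{question}

\subsection{Main Results}
Characteristic classes are rational unless we say otherwise. The first theorem is \cite[Theorem 1.2]{WangChern} when $\nu$ is trivial. Its degree $4$ part is \cite[Proposition 6.1]{WangChern}.

\begin{restatable}{theorem}{ThmAS}\label{thm:AS}
Let $E$ and $\nu$ be $G$-vector bundles with fiber $V$ over a CW-complex with trivial action. If $t$ is even, then $\mc M(E)=\mc M(\nu)$ if and only if $c(E_k)=c(\nu_k)$ for all $k$. If $t$ is odd, then $\mc M(E)=\mc M(\nu)$ if and only if there are classes $\delta_1,\dots,\delta_r$ of degree $2$ with
\[
c(E_k)=c(\nu_k)\,e^{\delta_i}\qquad(k\in O_i).
\]
In either case, $\mc M(E)=\mc M(\nu)$ implies that $E$ and $\nu$ have the same Pontryagin classes and the same Euler class.
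\end{restatable}

Write $\delta(E)=(\delta_1,\dots,\delta_r)$ and $\Lambda=H^2(M;\Z)/\text{torsion}$. Since $E_k$ has rank $d_k$, the tuple $\delta(E)$ lies in
\[
\mc Z(\nu)=\Bigl\{\delta\in\Lambda^r\ :\ \sum_{j=0}^{d_k}c_j(\nu_k)\frac{\delta_i^{\,n-j}}{(n-j)!}=0\ \text{ for all $i$, all $k\in O_i$ and all $n>d_k$}\Bigr\}.
\]
Here is our answer to Question \ref{q1}.

\begin{restatable}{theorem}{ThmReal}\label{thm:real}
Let $X$ be a smooth $G$-manifold and let $M$ be a component of $X^G$ with the homotopy type of a finite complex.
\begin{enumerate}
\item Every exotic normal bundle $E$ of $(X,M)$ has fiber $V$ and satisfies $\mc M(E)=\mc M(\nu)$. The map $E\mapsto\delta(E)\in\mc Z(\nu)$ is finite-to-one on isomorphism classes.
\item The image of this map is the intersection of $\mc Z(\nu)$ with a union of cosets of $N\Lambda^r$, and it contains $\mc Z(\nu)\cap N\Lambda^r$. The integer $N\geq1$ depends only on $V$, $m$ and the exponent of the torsion in $H^*(M;\Z)$.
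\end{enumerate}
\end{restatable}

If $\nu$ is trivial, $\mc Z(\nu)$ is closed under multiplication by integers, and we recover Wang's bundles. For other $\nu$ the congruences matter.

\begin{restatable}{theorem}{ThmCounter}\label{thm:counter}
Suppose $t$ is odd. There is a closed smooth $G$-manifold $X$ and a component $M$ of $X^G$ such that infinitely many $G$-vector bundles over $M$ have the fiber and the Atiyah--Singer class of $\nu$, but at most two of them are exotic normal bundles, and $TOP/O_G(X)$ is finite.
\end{restatable}

To answer Question \ref{q2} we must also count smoothings which do not change the normal bundle.

\begin{definition}
An odd integer $j>0$ is \emph{flexible} for $V$ if at least one of the following holds:
\[
j\equiv3\bmod4,\qquad j>2\min_kd_k,\qquad j=2d-1,\qquad j=1\text{ and $t$ is odd}.
\]
\end{definition}

\begin{restatable}{theorem}{ThmFinite}\label{thm:finite}
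Let $G$ act smoothly and nontrivially on a closed connected manifold $X$ of dimension at least $6$. Suppose no component of $X^G$ has dimension $4$. Then $TOP/O_G(X)$ is infinite if and only if some component $M$ of $X^G$ of codimension at least $4$ satisfies one of the following.
\begin{enumerate}
\item $(X,M)$ has infinitely many exotic normal bundles.
\item $H^j(M;\Q)\neq0$ for some $j$ which is flexible for $V$.
\item $p\geq5$ and $\dim M$ is odd.
\end{enumerate}
\end{restatable}

Condition (1) is governed by Theorem \ref{thm:real}. It never holds when $t$ is even, so for those primes finiteness can be read off from the dimensions, Betti numbers and normal representations of the fixed components. When $t$ is odd, it is equally explicit in the following cases.

\begin{restatable}{cor}{CorExplicit}\label{cor:explicit}
Let $X$ be closed, let $t$ be odd, and put $h=\max_i\min_{k\in O_i}d_k$. Suppose that $m\leq2h+1$, or that $c(\nu_k)=1$ for all $k$. Then $(X,M)$ has infinitely many exotic normal bundles if and only if $\beta^{h+1}=0$ for some nonzero $\beta\in H^2(M;\Q)$. When this happens, $\overline{TOP/O}_G(X)$ is infinite.
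\end{restatable}

\begin{example}
Let $M$ be a closed connected manifold and let $G$ permute the factors of $M^{\times p}$. Here $d_k=m$ for all $k$. If $t$ is odd and $b_2(M)>0$, then $\overline{TOP/O}_G(M^{\times p})$ is infinite. This was shown in \cite{WangChern} for parallelizable $M$. If $m\geq2$ and $m\ne4$, then $TOP/O_G(M^{\times p})$ is infinite exactly when some $b_{4i+3}(M)$ is nonzero, or $t$ is odd and $b_1(M)+b_2(M)>0$, or $p\geq5$ and $m$ is odd.
\end{example}

\begin{example}
Let $X=S(V\oplus\R^{m+1})$ with $d\geq2$, $m+2d\geq6$ and $m\neq4$. For even $m$, the set $TOP/O_G(X)$ is infinite exactly when $m=2$, $t$ is odd and $h\geq1$. For odd $m$, it is finite exactly when $p=3$, $m\equiv1\bmod4$ and $m<2d-1$. By comparison, the rational stable groups of \cite{WangStable} are nonzero for $m\equiv3\bmod4$, and for $m=1,2$ when $t$ is odd.
\end{example}

\begin{remark}
We do not compute the modulus $N$ or say which nonzero cosets occur in Theorem \ref{thm:real}. Also, Theorem \ref{thm:finite} concerns isotopy classes. For diffeomorphism types it gives a sufficient condition for finiteness, and Corollary \ref{cor:explicit} gives one for infiniteness.
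\end{remark}

\subsection{Outline}
Theorem \ref{thm:AS} is proved in Section \ref{sec:AS} by taking logarithms. Section \ref{sec:block} collects the facts we need about lens space block bundles, which are essentially due to Cappell--Weinberger \cite{CW}. Section \ref{sec:real} proves Theorem \ref{thm:real}. As in the work of Schultz and Wang, we construct a block isomorphism of sphere bundles, smooth it, and reglue. Wang removes the finite obstructions to these steps with self-maps of $\C P^n$. The set $\mc Z(\nu)$ has no such symmetry, and we use a tower of spaces which classify more and more divisible solutions. Section \ref{sec:other} shows that the conditions of Theorem \ref{thm:finite} are sufficient, and Section \ref{sec:finite} that they are necessary. Section \ref{sec:ex} proves Corollary \ref{cor:explicit} and Theorem \ref{thm:counter}.

\section{Bundles with Equal Atiyah--Singer Classes}\label{sec:AS}
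For $n\geq1$, put
\[
h_n(w)=\Bigl(w\frac{d}{dw}\Bigr)^{n-1}\frac{w+1}{2(w-1)},
\]
so that $h_n(w^{-1})=(-1)^nh_n(w)$. The following classical fact underlies Ewing's computation.

\begin{lemma}\label{lem:indep}
Let $u$ be a function from $(\Z/p\Z)^\times$ to a rational vector space, with $u(-k)=(-1)^nu(k)$. If $\sum_ku(k)\otimes h_n(\zeta^k)=0$, then $u=0$.
\end{lemma}
\begin{proof}
We may assume that $u$ takes values in $\Q$. The partial fraction expansion of the cotangent gives $h_n(\zeta^k)=C\sum_{j\equiv k}j^{-n}$, summed symmetrically, with $C\neq0$ independent of $k$. By Galois conjugation, $\sum_ku(k)h_n(\zeta^{ak})=0$ for every unit $a$. Multiply by $\chi(a)$, where $\chi$ is a character with $\chi(-1)=(-1)^n$, and sum over $a$. This gives $2C\,L(n,\chi)\sum_ku(k)\overline{\chi(k)}=0$. Since $L(n,\chi)\neq0$, all Fourier coefficients of $u$ vanish.
\end{proof}

\ThmAS*
\begin{proof}
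Differentiation gives
\[
\Bigl(w\frac d{dw}\Bigr)^n\log\frac{w+1}{w-1}=2^nh_n(w^2)-2h_n(w).
\]
Put $u_n(k)=\ch_n(E_k)-\ch_n(\nu_k)$, so that $u_n(-k)=(-1)^nu_n(k)$. By Taylor's formula, the degree $2n$ part of $\log(\mc M(E)/\mc M(\nu))$ is
\[
\sum_{k\in I}u_n(k)\bigl(2^nh_n(\zeta^{2k})-2h_n(\zeta^k)\bigr)=\sum_{k\in(\Z/p\Z)^\times}\bigl(2^{n-1}u_n(k)-u_n(2k)\bigr)h_n(\zeta^{2k}).
\]
By Lemma \ref{lem:indep}, this vanishes if and only if $u_n(2k)=2^{n-1}u_n(k)$ for all $k$. For $n\geq2$, iterating $t$ times shows that this means $u_n=0$. For $n=1$, it means that the odd function $u_1$ is constant on cosets of $\langle2\rangle$, which forces $u_1=0$ when $t$ is even. The two equivalences now follow from $\log c=\sum_{n\geq1}(-1)^{n-1}(n-1)!\ch_n$.

For the last statement we may assume that $t$ is odd. The Pontryagin classes are determined by the classes $\ch_{2n}$, so they agree. Let $A_k(z)$ and $B_k(z)$ be the Chern polynomials of $\nu_k$ and $E_k$, and let $a_k$ and $b_k$ be their coefficients of $z^{d_k}$. Thus $B_k(z)=A_k(z)e^{\delta_iz}$ for $k\in O_i$. Choose distinct $k,l\in O_i$. Then
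\[
B_k(z)B_l(-z)=A_k(z)A_l(-z),\qquad B_k'(z)B_l(-z)=\bigl(A_k'(z)+\delta_iA_k(z)\bigr)A_l(-z).
\]
The coefficients of $z^{d_k+d_l}$ give $b_kb_l=a_ka_l$ and $\delta_ia_ka_l=0$. Since $b_j-a_j$ is divisible by $\delta_i$ for every $j\in O_i$, we get $\prod_{j\in O_i}b_j=\prod_{j\in O_i}a_j$. Multiplying over $i$ shows that the Euler classes agree.
\end{proof}

\section{Block Bundles}\label{sec:block}
Write $SV$ and $DV$ for the unit sphere and disk of $V$, and put $L_V=SV/G$. Let $\mc A$ be the identity component of the simplicial group of equivariant block homeomorphisms of $SV$. By a \emph{block bundle} $\xi$ we mean one classified by a map to the simply connected space $B\mc A$, and $S\xi$ denotes its total space. Since $U_V$ is connected, $G$-vector bundles with fiber $V$ give block bundles. A homotopy of classifying maps determines a block isomorphism up to concordance. Block bundles and concordance classes of block isomorphisms can be subdivided and pulled back. See \cite{RS1,RS2,BLR}.

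For a simplex $\sigma$, the $G$-space $\sigma\times DV$ is the cone on its boundary. Coning by induction over simplices, we fill in $S\xi$ to a block bundle $D\xi$ with fiber $DV$, whose fixed set is the base. In the same way, \emph{every block isomorphism of sphere bundles extends to a $G$-homeomorphism of disk bundles which is the identity on the base}.

\subsection{Characteristic Classes}
Forgetting the action, $\xi$ has an Euler class $e(\xi)$ and a stable class in $BTOP$. Let $\ell(\xi)$ be the Hirzebruch class of the latter. Over a manifold $P$, the Hirzebruch classes satisfy $\mc L(D\xi)|_P=\mc L(P)\ell(\xi)$.

The third class is that of \cite{CW}. Let $\xi$ be a block bundle over a closed oriented smooth manifold $P$ of even dimension. For some $q>0$, the union of $q$ copies of $S\xi$ bounds a compact oriented free $G$-manifold $Z$. The invariant $\rho(S\xi)=q^{-1}\sign(g,Z)$ is independent of choices \cite[Chapter 14B]{Wall}. Put
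\[
s(P,\xi)=\sign(g,D\xi)-\rho(S\xi)=q^{-1}\sign(g,\,qD\xi\cup-Z).
\]
If $\xi$ extends over a manifold with boundary $P$, we may take for $Z$ the sphere bundle of the extension. The closed $G$-manifold above then bounds the disk bundle, so $s=0$. Hence $s$ is a bordism invariant. It also satisfies $s(P\times P',\xi)=s(P,\xi)\sign(P')$. The usual description of rational bordism now gives a unique class $a\in\prod_iH^{2i}(B\mc A;\Q(\zeta))$ with
\[
s(P,\xi)=\langle\mc L(P)a(\xi),[P]\rangle.
\]
Its component of degree $2i$ has coefficients in $\Q(\zeta)_{i+d}$, where $\Q(\zeta)_n$ denotes the $(-1)^n$-eigenspace of complex conjugation. For a vector bundle $E$, the $G$-signature formula says that this component is the corresponding component of $\mc M(E)$, times a nonzero constant depending only on $i$ and $d$.

Let $\kappa$ be the positive degree part of $(a,\ell,e)$. For even $j\geq2$, its degree $j$ part has coefficients in a rational vector space $\Pi_j$ with
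\begin{equation}\label{eq:rank}
\dim\Pi_j=\tfrac{p-1}2+[\,4\mid j\,]+[\,j=2d\,].
\end{equation}
A bracket is $1$ if its condition holds and $0$ otherwise. Put $\Pi_j=0$ for odd $j$.

The next result is the topological form of the theorem of Cappell--Weinberger. We include the argument because it is used again in Section \ref{sec:finite}.

\begin{prop}\label{prop:CW}
If $d\geq2$, the homotopy groups of $B\mc A$ are finitely generated, and $\kappa:B\mc A\to\prod_jK(\Pi_j,j)$ is a rational equivalence.
\end{prop}
\begin{proof}
Let $\mc F$ be the monoid of equivariant self-equivalences of $SV$. It is a union of components of a space of sections of an $S^{2d-1}$-bundle over $L_V$. So for $j\geq1$, the group $\pi_j\mc F$ is finitely generated and is rationally $H^{2d-1-j}(L_V;\Q)$. Thus $B\mc F$ has a single rational homotopy group. It lies in degree $2d$, has rank one, and is detected by $e$.

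For $j\geq2$, the $j$-th homotopy group of the fiber of $B\mc A\to B\mc F$ is the simple structure set $\mc S_j$ of $L_V\times D^j$ relative to the boundary. (For $d=j=2$ this uses the five-dimensional $s$-cobordism theorem \cite{FQ}.) There is a surgery exact sequence of finitely generated groups
\begin{equation}\label{eq:surgery}
\mc N_{j+1}\to L^s_{2d+j}(G)\to\mc S_j\to\mc N_j\to L^s_{2d+j-1}(G).
\end{equation}
Rationally, $\mc N_j=L_j(1)\oplus L_{2d+j-1}(1)$, and the second summand maps isomorphically onto the simply connected summand of $L^s_{2d+j-1}(G)$. The odd $L$-groups of $G$ are finite. The multisignature at $g$ identifies the reduced part of $L^s_{2n}(G)\otimes\Q$ with $\Q(\zeta)_n$ \cite[Chapter 13A]{Wall}.

Hence $\mc S_j$ is finite for odd $j$. For even $j$, the space $\mc S_j\otimes\Q$ has a subspace $\Q(\zeta)_{d+j/2}$ with quotient $L_j(1)\otimes\Q$. The quotient is detected by $\mc L(S\xi/G)$, that is, by $\ell$. On the subspace, $\ell$ and $\sign(g,D\xi)$ vanish and $\rho(S\xi)$ is the multisignature up to sign, so the subspace is detected by $a$. The exact homotopy sequence of $B\mc A\to B\mc F$ finishes the proof.
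\end{proof}

\subsection{Topological Invariance}
Topologically equivalent representations of $G$ are isomorphic \cite{HP,MR1}. An equivariant self-equivalence of $SV$ has degree $1$ modulo $p$, and hence degree $1$. So $G$-homeomorphisms preserve normal representations, together with the orientations coming from their complex structures.

We use the topological $G$-signature theorem, which comes from the equivariant orientation class of Madsen--Rothenberg \cite{MR1}; see also \cite{CSW}. It assigns to every oriented locally linear $G$-manifold $Z$ a class $\mc L_g(Z)\in H^*(Z^G;\C)$. This class is natural for open equivariant embeddings, is unchanged by products with $\R$, and satisfies $\sign(g,Z)=\langle\mc L_g(Z),[Z^G]\rangle$ when $Z$ is closed.

\begin{lemma}\label{lem:inv}
Let $\xi$ and $\xi'$ be block bundles over a smooth manifold $M$. Suppose neighborhoods of $M$ in $D\xi$ and $D\xi'$ are $G$-homeomorphic relative to $M$. Then $\kappa(\xi)=\kappa(\xi')$.
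\end{lemma}
\begin{proof}
For $e$ this follows from the invariance of the Thom class, and for $\ell$ from Novikov's theorem. For $a$, we may pass to a double cover and assume that $M$ is oriented. It is enough to show that $\mc L_g(D\xi)=\mc L(M)a(\xi)$ in even degrees. The rational homology of $M$ is spanned by closed submanifolds $P$ of the manifolds $M\times\R^b$ with trivial normal bundle. Over a tubular neighborhood of $P$, the block bundle $D\xi\times\R^b$ is the product of $D\xi|_P$ with a disk. Applying the signature theorem to the closed manifold which defines $s(P,\xi|_P)$ gives
\[
\langle\mc L_g(D\xi),[P]\rangle=s(P,\xi|_P)=\langle\mc L(M)a(\xi),[P]\rangle.\qedhere
\]
\end{proof}

\section{Construction of Exotic Normal Bundles}\label{sec:real}

\subsection{The Smoothing Obstruction}
Let $E$ and $E'$ be $G$-vector bundles over a smooth manifold $W$, and let $\phi:SE\to SE'$ be a block isomorphism. Then $\phi/G$ is a smoothing of $SE'/G$, so it has a class
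\[
o(\phi)\in[SE'/G,TOP/O],
\]
which depends only on the concordance class of $\phi$. If $o(\phi)=0$ and $\dim SE'\geq5$, then $\phi/G$ is isotopic to a diffeomorphism \cite{KS}. The isotopy lifts to an equivariant isotopy of $\phi$. We need only the following case of naturality; compare \cite[Proposition 5.2]{WangChern}.

\begin{lemma}\label{lem:nat}
Let $f:M\to W$ be a map of smooth manifolds such that $f^*TW$ is stably isomorphic to $TM$. Then $o(f^*\phi)$ is the pullback of $o(\phi)$ along $f^*SE'/G\to SE'/G$.
\end{lemma}
\begin{proof}
For large $b$, the map $f$ is homotopic to a proper embedding in $W\times\R^b$ with a trivial tubular neighborhood $M\times D^c$. Over this neighborhood, $\phi\times\id_{\R^b}$ is concordant to $f^*\phi\times\id_{D^c}$. The class of a smoothing is compatible with products with Euclidean spaces and with restriction to open subsets.
\end{proof}

\subsection{Obstruction Theory for Spaces of Solutions}
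Fix $V$ and $m$, and suppose $t$ is odd. If $d_k=0$ for some $k\in O_i$, the equation with $n=1$ forces $\delta_i=0$ on $\mc Z(\nu)$. Let $J$ be the set of the remaining indices $i$. Put
\[
B=BU_V\times BO,\qquad T=B\times K(\Z^J,2).
\]
The factor $BO$ is there so that we can apply Lemma \ref{lem:nat}. Let $\gamma$ be the universal $G$-vector bundle. Let $\iota_i\in H^2(T,B;\Z)$, $i\in J$, be the fundamental classes, and put $\iota_i=0$ for $i\notin J$. For $i\in J$, $k\in O_i$ and $d_k<n\leq m+2$, define
\[
P_{k,n}(x)=\sum_{j=0}^{d_k}\frac{n!}{(n-j)!}\,c_j(\gamma_k)\,x_i^{\,n-j},
\]
using integral Chern classes. This polynomial has no constant term in $x$. So for every $N\geq1$, the polynomial $P^N_{k,n}(x)=N^{-1}P_{k,n}(Nx)$ has integer coefficients. Let $Y_N$ be the homotopy fiber of
\[
\bigl(P^N_{k,n}(\iota)\bigr)_{k,n}:T\longrightarrow\prod_{k,n}K(\Z,2n).
\]
These classes vanish on $B$, so the fibration $Y_N\to B$ has a section. Its fiber $Q_N$ is simply connected, because each $n$ is at least $2$. We regard $(Y_N,B)$ as a CW-pair with finite skeleta $(Y_N^s,B^s)$ and with no relative cells of dimension $0$ or $1$.

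We have $P^N_{k,n}(q\iota)=qP^{qN}_{k,n}(\iota)$ in $H^*(T,B;\Z)$. Therefore multiplication by $q$ on $K(\Z^J,2)$ lifts to a map $Y_{qN}\to Y_N$, over and under $B$, which is multiplication by $q$ on the fiber $\prod K(\Z,2n-1)$ over $T$. We call composites of such maps \emph{scaling maps}, and we deform them to be cellular when restricting to skeleta. A scaling map $Y_{N'}\to Y_N$ pulls $N\iota_i$ back to $N'\iota_i$.

\begin{lemma}\label{lem:scale}
Consider a fibration over $Y_N^s$ whose fiber has simple components with finite homotopy groups, together with a section over $B^s$. After pulling back along a suitable scaling map $Y_{N'}\to Y_N$, the section over $B^{s-1}$ extends over $Y_{N'}^{s-1}$.
\end{lemma}
\begin{proof}
Let $A$ be a local system of finite abelian groups on $Y_N$. It is pulled back from $B$. We claim that, for each $j$, some scaling map induces zero on $H^j(Y_N,B;A)$.

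Put $q=|A|$ and consider the tower $Y_N\leftarrow Y_{qN}\leftarrow Y_{q^2N}\leftarrow\cdots$. Let $l$ be a prime dividing $q$. The ring $H^*(K(\Z,n);\Z/l)$ is generated by Steenrod operations on the fundamental class, so multiplication by $q$ is zero on its reduced part. The Serre spectral sequence over $K(\Z^J,2)$ gives $\varinjlim_v\widetilde H^*(Q_{q^vN};\Z/l)=0$. By induction on a composition series, the same holds with coefficients in $A$. The spectral sequence over $B$ then gives $\varinjlim_vH^j(Y_{q^vN},B;A)=0$. These groups are finite, so the claim follows.

The given section is defined on the $1$-skeleton. The successive obstructions to extending it over the $(s-1)$-skeleton lie in groups $H^j(Y_N^s,B^s;A)=H^j(Y_N,B;A)$ with $2\leq j\leq s-1$ and $A$ finite. Apply the claim to each in turn.
\end{proof}

\begin{prop}\label{prop:universal}
There is an integer $N_0$, depending only on $V$ and $m$, with the following property. Let $M$ be a smooth $m$-manifold of finite homotopy type, and let $\epsilon$ be the exponent of the torsion in $H^*(M;\Z)$. Let $\nu$ be a $G$-vector bundle over $M$ with fiber $V$, and let $\delta\in\mc Z(\nu)\cap\epsilon N_0\Lambda^r$. Then there is a $G$-vector bundle $E$ with $\mc M(E)=\mc M(\nu)$ and $\delta(E)=\delta$, and a block isomorphism $SE\to S\nu$ which is equivariantly isotopic to a diffeomorphism.
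\end{prop}
\begin{proof}
We may assume that $J$ is nonempty, so $d\geq t\geq3$. Start with $N=d!$. In each of the first three steps we replace $N$ by a multiple and pull back what has been constructed.

\emph{Step 1: the bundle.} For $k\in O_i$, the components of $c(\gamma_k)e^{N\iota_i}$ of degree at most $2d_k$ are integral polynomials. They define a map
\[
Y_N\to\prod_{k\in I}\prod_{j=1}^{d_k}K(\Z,2j).
\]
Over $B$, the bundle $\gamma$ lifts this map to $BU_V$. The fiber of the Chern class map from $BU_V$ to this product is simple, with finite homotopy groups. By Lemma \ref{lem:scale}, after scaling there is a lift over $Y_N^{m+2}$. It classifies a bundle $\mc E$ which equals $\gamma$ over $B^{m+2}$. Rationally,
\[
c(\mc E_k)=c(\gamma_k)e^{N\iota_i}\qquad(k\in O_i)
\]
in all degrees. Indeed, the components of the right side above degree $2d_k$ vanish by the definition of $Y_N$ or for reasons of dimension. Theorem \ref{thm:AS} now gives $\kappa(\mc E)=\kappa(\gamma)$.

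\emph{Step 2: the block isomorphism.} By Proposition \ref{prop:CW}, multiples of the coordinates of $\kappa$ define a rational equivalence $\kappa':B\mc A\to K$, where $K$ is a product of integral Eilenberg--MacLane spaces. The fiber of $\kappa'$ is connected and has finite homotopy groups. The classes $\kappa'(\mc E)$ and $\kappa'(\gamma)$ differ by elements of $H^*(Y_N^{m+2},B^{m+2};\Z)$. These elements are torsion, because $B^{m+2}$ is a retract of $Y_N^{m+2}$. After replacing $\kappa'$ by a multiple they vanish, and the two maps to $K$ are homotopic relative to $B^{m+2}$.

We wish to lift this homotopy to a homotopy from $\mc E$ to $\gamma$ in $B\mc A$. This is a section problem whose fiber is the loop space of the fiber of $\kappa'$. By Lemma \ref{lem:scale}, after scaling it has a solution over $Y_N^{m+1}$ which is constant over $B^{m+1}$.

\emph{Step 3: smoothing.} Choose a smooth manifold $W\simeq Y_N^{m+1}$ whose stable tangent bundle is classified by the projection to $BO$. For instance, take a vector bundle over an open regular neighborhood in Euclidean space. Step 2 gives a block isomorphism $\phi:S\mc E\to S\gamma$ over $W$. Thicken $B^{m+1}$ in the same way and apply Lemma \ref{lem:nat}. This shows that $o(\phi)$ is nullhomotopic on the part of $S\gamma/G$ over $B^{m+1}$.

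Nullhomotopies of $o(\phi)$ are the sections of a fibration over $Y_N^{m+1}$ with fiber $\Omega\operatorname{Map}(L_V,TOP/O)$, which has finite homotopy groups. By Lemma \ref{lem:scale}, there is a scaling map $Y_{N_0}^m\to Y_N^{m+1}\simeq W$ along which $o(\phi)$ pulls back to zero. This defines $N_0$.

\emph{Step 4: pulling back to $M$.} Choose integral classes $y_i$ with $\delta_i=\epsilon N_0y_i$ modulo torsion. The bundles $\nu$ and $TM$ and the classes $\epsilon y_i$ define a map $M\to T$. Since $\delta\in\mc Z(\nu)$, the integral classes $P^{\epsilon N_0}_{k,n}(y)$ are torsion. Hence
\[
P^{N_0}_{k,n}(\epsilon y)=\epsilon P^{\epsilon N_0}_{k,n}(y)=0.
\]
So the map lifts to $Y_{N_0}$, and it can be deformed into $Y_{N_0}^m$. Let $f:M\to W$ be the composite with the scaling map, and put $E=f^*\mc E$. Then $f^*\gamma\cong\nu$ and $c(E_k)=c(\nu_k)e^{\delta_i}$, and $f^*TW$ is stably isomorphic to $TM$. By Lemma \ref{lem:nat}, $o(f^*\phi)=0$. As $\dim S\nu\geq5$, the block isomorphism $f^*\phi$ is equivariantly isotopic to a diffeomorphism.
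\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
\ThmReal*
\begin{proof}
An exotic normal bundle has fiber $V$ by the invariance of normal representations. It has the Atiyah--Singer class of $\nu$ by Lemma \ref{lem:inv}. By Theorem \ref{thm:AS}, $\delta(E)$ determines the rational Chern classes of all the $E_k$. Over a finite complex, only finitely many complex vector bundles have a given rank and given rational Chern classes. This proves (1).

Part (2) is trivial if $t$ is even. Otherwise put $N=\epsilon N_0$, and let $\delta\in\mc Z(\nu)\cap N\Lambda^r$. Proposition \ref{prop:universal} gives a bundle $E$ and a block isomorphism $SE\to S\nu$ isotopic to a $G$-diffeomorphism $\psi$. Extend the block isomorphism over the disk bundles and insert the isotopy in a collar. The result is a $G$-homeomorphism $\Psi:DE\to D\nu$ which extends $\psi$ and is the identity on $M$. Let $X_0$ be the closure of $X\setminus D\nu$. Then
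\[
\id\cup\Psi:X_0\cup_\psi DE\longrightarrow X
\]
is a $G$-smoothing with normal bundle $E$. So $\delta$ is realized.

Finally, suppose that a smoothing $Y\to X$ has normal bundle $E$, and that $\delta'\in\mc Z(\nu)$ is congruent to $\delta=\delta(E)$ modulo $N$. Since $c(E_k)e^{\delta_i'-\delta_i}=c(\nu_k)e^{\delta_i'}$, we have $\delta'-\delta\in\mc Z(E)\cap N\Lambda^r$. The integer $N$ is the same for $Y$ as for $X$. So the previous paragraph gives a smoothing of $Y$ which realizes $\delta'-\delta$. Its composite with $Y\to X$ realizes $\delta'$.
\end{proof}

\section{Smoothings with the Standard Normal Bundle}\label{sec:other}
In this section, $X$ is closed of dimension at least $6$, and $M$ is a component of $X^G$ with $d\geq2$. We allow $m=4$.

\subsection{Odd Cohomology}
For odd $j$, equation \eqref{eq:rank} gives
\begin{equation}\label{eq:compare}
\operatorname{rank}\pi_jU_V=\#\{k\in I:2d_k>j\}\leq\tfrac{p-1}2\leq\dim\Pi_{j+1}.
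\end{equation}
The two ends differ exactly when $j$ satisfies one of the first three conditions in the definition of flexibility.

\begin{prop}\label{prop:odd}
If $H^j(M;\Q)\neq0$ for some flexible $j$, then $TOP/O_G(X)$ is infinite.
\end{prop}
\begin{proof}
A loop in $\operatorname{Map}(M,B\mc A)$ based at $\nu$ gives a block automorphism $\phi$ of $S\nu$. Its mapping torus is a block bundle $\xi_\phi$ over $M\times S^1$. The slant product $\theta(\phi)=\kappa(\xi_\phi)/[S^1]$ defines a homomorphism
\[
\theta:\pi_1(\operatorname{Map}(M,B\mc A),\nu)\to\mc H:=\bigoplus_{j\text{ odd}}H^j(M;\Pi_{j+1}).
\]
Its image spans $\mc H$. This follows from Proposition \ref{prop:CW}, since rationalizing a simply connected target rationalizes each component of the space of maps from a finite complex \cite{HMR}.

Let $E$ be a $G$-vector bundle over $M\times S^1$ which restricts to $\nu$ on $M$. The class $\kappa(E)$ is a polynomial in Chern classes. So $\kappa(E)/[S^1]$ is a fixed linear function of the classes
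\[
c_i(E_k)/[S^1]\in H^{2i-1}(M;\Q),\qquad k\in I,\ 1\leq i\leq d_k.
\]
Let $\mc H_0\subseteq\mc H$ be the image of this linear function. If $j$ is flexible for one of the first three reasons, then $\dim\mc H_0<\dim\mc H$ by \eqref{eq:compare}. Otherwise $j=1$, $t$ is odd, and every $d_k$ is positive. The component in $H^1(M;\Pi_2)$ is then induced by a map $\Q^I\to\Pi_2$ between spaces of the same dimension. This map has a kernel, by the case $n=1$ in the proof of Theorem \ref{thm:AS}. In all cases $\mc H_0\neq\mc H$, so we can choose $\phi$ with $\theta(\phi)\notin\mc H_0$.

The homeomorphism $\phi/G$ permutes the finite set of isotopy classes of smoothings of $S\nu/G$. After passing to a power, we may therefore assume that $\phi$ is isotopic to a $G$-diffeomorphism $\psi$. As before, we obtain a $G$-homeomorphism $\Psi$ of $D\nu$ which extends $\psi$ and agrees near $M$ with the cone of $\phi$. For $i\in\Z$, consider the smoothing
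\[
\alpha_i=\id\cup\Psi^i:X_0\cup_{\psi^i}D\nu\longrightarrow X.
\]
Suppose $\alpha_{i'}^{-1}\alpha_i$ is isotopic to a $G$-diffeomorphism $f$. Near the fixed set, the isotopy identifies the mapping torus of $\Psi^{i-i'}$ with the mapping torus of the germ of $f$ along $M$. The latter is smooth, so its fixed set has a tubular neighborhood. Thus $D\xi_{\phi^{i-i'}}$ is $G$-homeomorphic, near and relative to $M\times S^1$, to a $G$-vector bundle extending $\nu$. By Lemma \ref{lem:inv}, $(i-i')\theta(\phi)\in\mc H_0$. Hence $i=i'$.
\end{proof}

\subsection{Whitehead Torsion}
The next construction is a local version of those of Browder--Hsiang \cite{BH} and Wang \cite{WangWh}. Recall that $Wh(G)$ is free abelian of rank $(p-3)/2$ and that its standard involution is trivial. By the duality formula \cite[Section 10]{Milnor}, an $h$-cobordism on an even-dimensional oriented manifold with fundamental group $G$ therefore has the same torsion from both ends.

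\begin{prop}\label{prop:Wh}
If $p\geq5$ and $m$ is odd, then $TOP/O_G(X)$ is infinite.
\end{prop}
\begin{proof}
The manifold $Q=D^m\times L_V$ has even dimension at least $6$. For $\tau\in Wh(G)$, take a smooth $h$-cobordism $W_\tau$ on $Q$ which has torsion $\tau$ and is a product over $\partial Q$. By the remark above, its other end is simple homotopy equivalent to $Q$. This defines a map from $Wh(G)$ to the smooth simple structure set of $Q$ relative to $\partial Q$. The map is additive for stacking in the $D^m$ direction.

This structure set is finite. Indeed, the odd $L$-groups are finite, and $H^*(Q,\partial Q;\Q)$ is concentrated in the odd degree $m$ and the top degree. So a normal invariant of infinite order has a nonzero signature obstruction. Hence, for all $\tau$ in a subgroup of finite index, the other end of $W_\tau$ is diffeomorphic to $Q$, relative to the boundary and compatibly with fundamental groups.

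Fix such a $\tau$ and a linear disk $D=D^m\times DV\subset X$. Let $C_\tau$ be the equivariant cobordism on $\partial D$ which is the universal cover of $W_\tau$ over $D^m\times SV$ and a product over $S^{m-1}\times DV$. Both of its ends are identified with $\partial D$. Cut $X$ along $\partial D$ and insert $C_\tau$ to obtain $X_\tau$. The cobordism $C_\tau$ is invertible. By infinite repetition, $C_\tau\cup(D\setminus0)\cong\partial D\times[0,\infty)$, equivariantly and relative to the boundary. One-point compactification gives a $G$-homeomorphism $C_\tau\cup D\to D$. It extends by the identity to a smoothing $X_\tau\to X$.

For any smoothing $Y\to X$, smooth equivariant triangulations \cite{Illman} make $C_*(Y,Y^G)\to C_*(X,X^G)$ an equivalence of based free $\Z G$-complexes. Its torsion in $Wh(G)$ is a $G$-homotopy invariant which vanishes on diffeomorphisms, so it is an isotopy invariant. For $X_\tau$, the sum formula reduces it to the torsion of $C_\tau\cup D\to D$. This map is a $G$-homotopy inverse of the inclusion, so its torsion is $-\tau$.
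\end{proof}

\section{Finiteness}\label{sec:finite}
We now show that there are no further sources of infinite families. Let $R$ be the group of $G$-homeomorphisms of $V\oplus\R^m$ which fix $\R^m$ pointwise. It contains $U_V$, and $O(m)$ acts on it by conjugation. Following Anderson--Hsiang \cite{AH} and Madsen--Rothenberg \cite{MR2}, we study $R$ through bounded homeomorphisms.

\subsection{Bounded Homeomorphisms}
Let $Q$ be a compact connected manifold. We write $TOP^b(Q\times\R^l)$ for the simplicial group of homeomorphisms which fix the boundary and move the $\R^l$-coordinate a bounded distance. We write $\widetilde{TOP}{}^b$ and $C^b$ for the corresponding spaces of block homeomorphisms and concordances.

\begin{theorem}[{\cite{AH}; see \cite[Appendix II]{Hatcher}, \cite[Sections 1 and 5]{WW}}]\label{thm:AH}
Let $l\geq1$ and $\dim Q+l\geq5$, and put $\pi=\pi_1Q$. Translation along $\R$ gives an equivalence
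\[
C^b(Q\times D^1\times\R^{l-1})\simeq\Omega C^b(Q\times\R^l).
\]
The group $\pi_jC^b(Q\times\R^l)$ is $Wh(\pi)$ for $j=l-1$, is $\widetilde K_0(\Z\pi)$ for $j=l-2$, and is $K_{j-l+2}(\Z\pi)$ for $j<l-2$. For $l=1$, the isomorphism sends a concordance $c$ to the torsion of the $h$-cobordism on $Q\times[-s,s]$ lying between $Q\times\{-s\}\times[0,1]$ and $c(Q\times\{s\}\times[0,1])$, for large $s$.
\end{theorem}

The delooping uses only isotopy extension. The dimension hypothesis comes from the bounded $h$-cobordism theorem, so it concerns $Q\times\R^l$ and not $Q$. The groups $\widetilde K_0(\Z G)$ and $K_{-i}(\Z G)$ are finite and zero, respectively; see \cite{Carter} for the latter. For $\pi=\Z$, all the groups in the theorem vanish.

\begin{prop}\label{prop:R}
Suppose $m+2d\geq6$, and that $m$ is even, or $p=3$, or $d=1$. Then $\pi_0R$ is finite. For $1\leq j\leq m$, the group $\pi_jR$ is finitely generated, and $O(m)$ acts trivially on $\pi_jR\otimes\Q$. If $d\geq2$, this vector space is isomorphic to $\Pi_{j+1}$. If $d=1$, the inclusion identifies it with $\pi_jU_V\otimes\Q$.
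\end{prop}
\begin{proof}
Put $l=m+1$. We make three comparisons, each compatible with $O(m)$.

\emph{From $R$ to bounded homeomorphisms.} By stereographic projection, $R$ is the group of $G$-homeomorphisms of the join $SV*S^m$ which fix $S^m$ pointwise. The complement of $S^m$ is $SV\times\R^l$. So $R$ consists of the $G$-homeomorphisms $(v,x)\mapsto(v',x')$ of $SV\times\R^l$ for which the angle $\angle(x,x')$ tends to zero as $|x|\to\infty$.

The inclusion of the bounded ones is a weak equivalence. Indeed, given a compact family in $R$, choose a concave piecewise linear homeomorphism $\lambda$ of $[0,\infty)$ which grows so slowly that $\lambda(|x'|)-\lambda(|x|)$ and $\lambda(|x|)\angle(x,x')$ are bounded on the family. Conjugation by $x\mapsto\lambda(|x|)x/|x|$ makes the family bounded. The linear path from the identity to $\lambda$ gives uniformly Lipschitz radial maps, so a bounded subfamily stays bounded along it.

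Passing from $SV$ to $L_V$ changes the group only by a finite cover and a finite index. So it suffices to study $TOP^b(L_V\times\R^l)$.

\emph{From bounded to bounded block homeomorphisms.} Put $A_i=TOP^b(L_V\times D^i\times\R^l)$ and $C_i=C^b(L_V\times D^i\times\R^l)$. Restricting a concordance to its top gives fibrations $A_{i+1}\to C_i\to A_i$. The map to the block group factors as
\[
\pi_jA_0\to\pi_{j-1}A_1\to\dots\to\pi_0A_j\to\pi_j\widetilde{TOP}{}^b(L_V\times\R^l).
\]
The map out of $\pi_{j-i}A_i$ has as kernel the image of $\pi_{j-i}C_i$. Its cokernel embeds in $\pi_{j-i-1}C_i$ if $i<j$, and it is onto if $i=j$. For $j\leq m$, Theorem \ref{thm:AH} shows that all these concordance groups are finite, with the possible exception of $\pi_mC_0=Wh(\pi_1L_V)$. This group is zero if $p=3$ or $d=1$.

In the remaining case $m$ is even, and we claim that $\pi_mC_0\to\pi_mA_0$ has finite image. Translation commutes with restriction to the top. So it is enough to prove this for
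\[
\pi_0C^b(Q\times\R)\to\pi_0TOP^b(Q\times\R),\qquad Q=L_V\times D^m.
\]
Let $c$ be a concordance with top $f$, and let $\sigma$ reverse the concordance direction. Then $\bar c=(f^{-1}\times\id)\sigma c\sigma$ is a concordance with top $f^{-1}$. Up to product regions, the homeomorphism $\sigma(f\times\id)$ carries the $h$-cobordism of $\bar c$ to the $h$-cobordism of $c$, exchanging the two ends. These are $h$-cobordisms on a manifold of even dimension $m+2d$, so their torsions agree by duality. Hence $c$ and $\bar c$ lie in the same component, and $[f]=[f]^{-1}$. The image is therefore a quotient of $Wh(G)/2$, which proves the claim.

Thus the map to the block group has finite kernel and cokernel for $j\leq m$.

\emph{From bounded block to block homeomorphisms.} The monoid of bounded self-equivalences of $L_V\times\R^l$ is equivalent to the monoid of self-equivalences of $L_V$, which has finitely many components. For $j\geq1$, its $j$-th homotopy group relative to $\widetilde{TOP}{}^b(L_V\times\R^l)$ is the bounded simple structure set of $L_V\times D^j\times\R^l$. By bounded surgery \cite{FP}, this is computed by the sequence \eqref{eq:surgery}, with $L^s_*(G)$ replaced by $L^{\langle2-l\rangle}_*(\pi_1L_V)$.

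If $d=1$, these structure sets vanish. The block group then has the homotopy type of the monoid of self-equivalences of a circle, which gives the result. If $d\geq2$, the Rothenberg sequences show that the change of decoration has finite kernel and cokernel. In particular, the structure set for $j=1$ is finite, by the calculation in Proposition \ref{prop:CW}, so the block group has finitely many components. Comparing exact sequences shows that, for $j\geq1$,
\[
\pi_j\mc A\to\pi_j\widetilde{TOP}{}^b(L_V\times\R^l)
\]
has finite kernel and cokernel. Its image is fixed by $O(m)$, and Proposition \ref{prop:CW} computes its source.
\end{proof}

\begin{lemma}\label{lem:F}
Under the hypotheses of Proposition \ref{prop:R}, let $F=R/U_V$. Then $\pi_0F$ is finite. For $1\leq j\leq m$, the group $\pi_jF$ is finitely generated and $O(m)$ acts trivially on $\pi_jF\otimes\Q$. It is finite unless $j=2$, or $d\geq2$ and $j$ is flexible. If $m\geq2$, the map $\pi_2F\to\pi_2BU_V$ has finite kernel.
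\end{lemma}
\begin{proof}
Use the exact sequence of $U_V\to R\to F$. The first two assertions follow at once, as does the case $d=1$. Let $d\geq2$.

An element of the kernel of $\pi_jU_V\to\pi_jR$ is a bundle $E$ over $S^{j+1}$ such that $E\times\R^m$ is $G$-homeomorphic to a product, relative to $S^{j+1}\times\R^m$. By Lemma \ref{lem:inv} and Theorem \ref{thm:AS}, the Chern classes of $E$ vanish unless $j=1$ and $t$ is odd. Outside this case, the kernel is therefore finite.

In even degrees at most $m$, the homotopy groups of $U_V$ and $R$ are finite. This gives the assertions for even $j$. If $j$ is odd and not flexible, then $\pi_jU_V$ and $\pi_jR$ have the same rank by \eqref{eq:compare}. The map between them has finite kernel, hence finite cokernel, so $\pi_jF$ is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
We use the classification theorem of Lashof--Rothenberg \cite{LR}; see also \cite[Theorem 2.3]{KQW}. Let $X$ have dimension $n$, and suppose that neither $X$ nor any component of $X^G$ has dimension $4$. Then $TOP/O_G(X)$ is in bijection with the $G$-homotopy classes of lifts of the tangent microbundle $X\to BTOP_n(G)$ to $BO_n(G)$. On underlying spaces, the map of classifying spaces is $BO(n)\to BTOP(n)$. On fixed sets, it is the disjoint union, over the $n$-dimensional representations $W$, of the maps $BO_G(W)\to BTOP_G(W)$. We also use that $\pi_j(TOP(n)/O(n))$ is finite for $j\leq n$ when $n\neq4$ \cite[Essay V]{KS}.

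\ThmFinite*
\begin{proof}
Isotopic smoothings have isomorphic normal bundles, so (1) is sufficient. Conditions (2) and (3) are sufficient by Propositions \ref{prop:odd} and \ref{prop:Wh}.

Now suppose that no component of codimension at least $4$ satisfies any of the three conditions. A component of codimension $2$ has only one exotic normal bundle, since a complex line bundle is determined by its integral Euler class. So every component has finitely many exotic normal bundles and satisfies the hypotheses of Lemma \ref{lem:F}.

The space $X$ is built from $X^G$ by attaching finitely many free cells of dimension at most $n$. Hence restriction of lifts to $X^G$ is finite-to-one on homotopy classes. It remains to show that the smoothings of $X$ give only finitely many classes of lifts over each component $M$.

We have $TOP_G(V\oplus\R^m)=R\rtimes TOP(m)$. So over $M$ the lifting problem has two stages:
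\[
B(U_V\times O(m))\longrightarrow B(R\rtimes O(m))\longrightarrow B(R\rtimes TOP(m)).
\]
The second map has fiber $TOP(m)/O(m)$, so there are finitely many classes of lifts to the middle space. Fix one of them. The first map has fiber $F$, whose components are simple because $U_V$ is connected. The local systems $\pi_jF$ are pulled back from $B(U_V\times O(m))$, so they are rationally trivial by Lemma \ref{lem:F}. That lemma and the failure of (2) show that $H^j(M;\pi_jF)$ is finite for all $j\geq1$ with $j\neq2$.

Suppose that infinitely many pairwise nonhomotopic lifts through the first map come from smoothings. Passing to an infinite subset, we may assume that their normal bundles are isomorphic. We show by induction on $j$ that infinitely many of them are homotopic over the $j$-skeleton of $M$. For $j=0$ this holds because $\pi_0F$ is finite.

For the inductive step, deform the lifts to agree on the $(j-1)$-skeleton, and take their difference classes in $H^j(M;\pi_jF)$ with a fixed one of them. Two lifts with the same difference class are homotopic over the $j$-skeleton. For $j\neq2$ there are finitely many possible classes. For $j=2$, the image of the difference class in $H^2(M;\pi_2BU_V)$ is the difference of the integral first Chern classes of the eigenbundles, which is zero. The map $H^2(M;\pi_2F)\to H^2(M;\pi_2BU_V)$ has finite kernel by Lemma \ref{lem:F}, so again there are finitely many classes. This completes the induction, and the case $j=m$ is a contradiction.
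\end{proof}

\section{Solving the Equations}\label{sec:ex}

\subsection{Lines of Solutions}
When $\mc Z(\nu)$ contains all multiples of a nonzero class, infinitely many solutions satisfy the congruences.

\CorExplicit*
\begin{proof}
Suppose there are infinitely many exotic normal bundles. By Theorem \ref{thm:real}, some $\delta\in\mc Z(\nu)$ has a coordinate $\delta_i\neq0$. Then $\delta_i^{h+1}=0$. In the first case this holds for reasons of dimension, and in the second by the equations defining $\mc Z(\nu)$.

Conversely, let $\beta\in\Lambda$ be nonzero with $\beta^{h+1}=0$. Choose $i$ with $\min_{k\in O_i}d_k=h$, and fix $k\in O_i$. In the first case every nonzero class will serve as $\beta$, and we take $\beta=c_1(\nu_k)$ if this is nonzero. In both cases, for $q\geq1$, the tuple with $\delta_i=qN\beta$ and all other coordinates zero lies in $\mc Z(\nu)$. By Theorem \ref{thm:real}, it is realized by an exotic normal bundle $E$. The class $c_1(E_k)\in\Lambda$ is $qN\beta$ or $(qN+1)\beta$, so its divisibility is finite and unbounded in $q$. The divisibilities of these Chern classes, over the finitely many fixed components, are $G$-diffeomorphism invariants. Hence infinitely many diffeomorphism types occur.
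\end{proof}

\subsection{Solutions which are not Realized}
\ThmCounter*
\begin{proof}
Attach two $4$-cells to a wedge of three $2$-spheres to obtain a complex $K$ on which the squaring map $H^2(K;\Z)=\Z^3\to H^4(K;\Z)=\Z^2$ is
\[
(a,b,c)\longmapsto(2ab,\ a^2-2b^2+c^2).
\]
This is possible because $\pi_3$ of the wedge is the group of integral symmetric bilinear forms on $H^2$. Let $M$ be the boundary of a smooth regular neighborhood of $K$ in $\R^{11}$. It is a closed simply connected $10$-manifold, and $M\to K$ is an isomorphism on cohomology in degrees at most $5$. By duality, $M$ has no odd rational cohomology. Every class of degree $2$ comes from $K$, so it has cube zero.

Let $V$ be the sum of the characters $g\mapsto\zeta^k$ for $k\in O_1$. For $y\in H^2(M;\Z)$, let $E(y)$ be the tensor product of $V$ with the complex line bundle with first Chern class $y$. Put $x=(1,0,0)$ and $\nu=E(x)$, and let $X$ be the sphere bundle $S(\nu\oplus\R)$. Its fixed set consists of two copies of $M$, each with normal bundle $\nu$.

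By Theorem \ref{thm:AS}, the bundles with the fiber and the Atiyah--Singer class of $\nu$ are exactly the $E(y)$ with $y^2=x^2$. For $y=(a,b,c)$ this means
\[
ab=0,\qquad a^2-2b^2+c^2=1.
\]
Pell's equation $c^2-2b^2=1$ gives infinitely many solutions with $a=0$.

Stiefel--Whitney classes are determined by the Thom class, so an exotic normal bundle $E(y)$ has $w_2(E(y))=w_2(\nu)$. This says that $ty\equiv tx$ modulo $2$. Since $t$ is odd, $a$ is odd. Then $b=0$ and $a^2+c^2=1$, so $y=\pm x$. Thus each fixed component has at most two exotic normal bundles. It also has even dimension and no odd rational cohomology, so $TOP/O_G(X)$ is finite by Theorem \ref{thm:finite}.
\end{proof}

\end{document}
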